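\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RP}{\mathrm{RP}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{4.3in}{{\centering\scshape #1\par}\smallskip Input: #2\par Output: #3}}\end{center}}
\tikzset{v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=14pt,font=\footnotesize}}

\title{A Short Proof of the Intractability of Sampling\\ Connected Graph Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Najt, DeFord and Solomon showed that, unless $\RP=\NP$, no polynomial time algorithm samples almost uniformly from the connected $2$-partitions of a maximal plane graph with vertex degree at most $531$. We give a short proof, which also lowers the degree bound to $50$. It starts from the same $\NP$-complete problem as theirs. A truncation and a ten-vertex gadget replace their iterated face subdivision, and no recurrences or $3$-connectivity arguments are needed. Gluing two copies of our graph gives the same result for balanced partitions. We also give a short proof of their theorem on weighted $k$-partitions.
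\end{abstract}

\section{Introduction}

A partition of the vertices of a graph is \emph{connected} if each block induces a connected subgraph. Connected partitions of planar graphs are the usual model for districting plans, and a common way to judge whether a plan is unusual is to compare it with plans drawn at random. It is therefore natural to ask whether such partitions can be sampled efficiently.

Najt, DeFord and Solomon \cite{NDS} showed that in the worst case they cannot, unless $\RP=\NP$. Their most restrictive theorem says that uniform sampling of connected $2$-partitions stays intractable on maximal plane graphs with vertex degree at most $531$. They also proved intractability for balanced $2$-partitions, and for $k$-partitions weighted by the size of the cut, on $2$-connected plane graphs. This paper reproves all three theorems.

The method in \cite{NDS} is to inflate every face of a hard instance, so that almost all partitions of the inflated graph encode a solution. The hard instance must then have bounded degree already, and arranging this takes much of the work. Our starting point is that only some faces need to be inflated. A vertex of large degree can be replaced by a triangulated disc that is left alone, provided that something keeps the disc inside one block. For this it is enough to force certain edges to be cut, which a ten-vertex graph can do.

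\paragraph{Overview and contributions}
\begin{itemize}
\item Uniformly sampling connected $2$-partitions is intractable on maximal plane graphs with vertex degree at most $50$ (Theorem~\ref{thm:main}). The proof has three local steps:
\begin{itemize}
\item truncate each vertex, which brings the degree down to $8$ but requires certain edges to be cut (\S\ref{sec:trunc});
\item replace each such requirement by the requirement that fifteen faces meet both blocks (\S\ref{sec:tutte});
\item inflate those faces, and count (\S\ref{sec:towers}).
\end{itemize}
\item The same holds for $\epsilon$-balanced partitions, for every $\epsilon\ge 0$ (Theorem~\ref{thm:balanced}). In \cite{NDS} the balanced case was proved for $2$-connected plane graphs, without a degree bound.
\item For all $k\geq 2$ and $\lambda>0$, sampling connected $k$-partitions with weight $\lambda^{|\cut|}$ is intractable on $2$-connected planar graphs (Theorem~\ref{thm:k}). The range in \cite{NDS} is $\lambda\le1$.
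\end{itemize}
We quote two classical results, stated as Theorems~\ref{thm:GJT} and~\ref{thm:duality}. No result of \cite{NDS} is assumed.

\subsection{Related Work}

The closest work is \cite[\S2.5]{NDS}, which contains the only earlier proof of the bounded degree theorem that we know. Following a suggestion of P\'alv\"olgyi, it first shows that Hamiltonicity is $\NP$-complete for $3$-connected cubic plane graphs with faces of size at most $177$. It does so by repeatedly inserting an OR gadget from \cite{GJT} with $145$ small faces, and it proves termination with a potential function that depends on the sizes of those faces. It then solves recurrences for the paths and cycles in a second gadget, and checks that the insertions preserve $3$-connectivity. Our proof needs none of these steps.

Several ingredients below are borrowed. Concentrating a distribution on the solutions of a hard problem is the technique of Jerrum, Valiant and Vazirani \cite{JVV}. Our towers are the plane duals of the gadgets $R_d$ of \cite{NDS}, which were inspired by \cite{Wigderson}, and the parallel paths in \S\ref{sec:k} are the duals of the chains of dipoles in \cite{NDS}. Our ten-vertex graph is the dual of Tutte's fragment \cite{Tutte}, which Garey, Johnson and Tarjan \cite{GJT} also used to force edges. The dual form of Hamiltonicity in Corollary~\ref{cor:split} goes back to Stein \cite{Stein} and to Hakimi and Schmeichel \cite{HS}. What is new here is the truncation step and the proof built around it, along with the doubling argument of \S\ref{sec:balanced} and the reduction in Lemma~\ref{lem:B}.

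On the algorithmic side, Cai, Kruse, Mayer and Szabo \cite{CKMS} sample connected $k$-partitions of bounded degree planar graphs in time $2^{O(\sqrt n\log n)}$. Charikar, Liu, Liu and Vuong \cite{CLLV} exhibit planar graphs on which the ReCom chain mixes exponentially slowly.

\subsection{Basic Notation}

Graphs are finite, and simple except where stated. Plane graphs are drawn on the sphere. A \emph{triangulation} is a maximal plane graph with at least four vertices. For a partition $\sigma$ of the vertices, $\cut(\sigma)$ is the set of edges whose ends lie in different blocks; we say that $\sigma$ \emph{cuts} these edges.

A \emph{coloring} makes each vertex red or blue. It is \emph{connected} if each color class is empty or induces a connected subgraph. The set $P_2(X)$ of ordered connected $2$-partitions of $X$ is the set of nonconstant connected colorings. Our estimates remain true if the two constant colorings are included, and ordering the blocks has no effect on any probability. A face is \emph{mixed} if both colors occur on its corners.

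\section{Sampling Intractability}

We first fix the meaning of intractability and record two elementary facts about colorings (\S\ref{sec:prelim}). We then prove the main theorem (\S\ref{sec:main}), followed by the versions for balanced partitions (\S\ref{sec:balanced}) and for $k$-partitions (\S\ref{sec:k}).

\subsection{Preliminaries}\label{sec:prelim}

We use the notion of intractability from \cite{NDS}.

\begin{defn}[Intractability]
An \emph{$\alpha$-sampler} on a class of graphs is a polynomial time randomized algorithm with the following property. On each graph of the class for which the target distribution is defined, it gives an output with probability at least $1/2$, and conditioned on this its output is within total variation distance $\alpha$ of the target. A sampling problem is \emph{intractable} on the class if, for each $\alpha<1$, the existence of an $\alpha$-sampler implies $\RP=\NP$.
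\end{defn}

\begin{thm}[\cite{GJT}]\label{thm:GJT}
Deciding whether a $3$-connected cubic planar graph has a Hamiltonian cycle is $\NP$-complete.
\end{thm}

\begin{thm}[Bond-cycle duality, {\cite[\S4.6]{Diestel}}]\label{thm:duality}
A set of edges in a connected plane graph is the cut of a partition into two nonempty connected blocks if and only if the dual edges form a cycle.
\end{thm}

Say that a triangulation \emph{splits} if it has a connected coloring in which every face is mixed.

\begin{cor}\label{cor:split}
Deciding whether a triangulation splits is $\NP$-complete.
\end{cor}
\begin{proof}
The dual of a $3$-connected cubic plane graph $G$ is a triangulation. Under Theorem~\ref{thm:duality}, a cycle of $G$ visits a vertex exactly when the corresponding face of the dual is mixed. So the dual splits if and only if $G$ is Hamiltonian.
\end{proof}

\begin{lem}[Reduction]\label{lem:reduction}
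Suppose that from any triangulation $T_0$ we can construct, in polynomial time, an instance $X$ of a sampling problem and a polynomial time test on partitions of $X$, such that:
\begin{itemize}
\item if $T_0$ does not split, then no partition passes the test;
\item if $T_0$ splits, then a sample from the target distribution passes with probability $1-o(1)$ as $|V(T_0)|\to\infty$.
\end{itemize}
Then the problem is intractable on any class containing all the graphs $X$.
\end{lem}
\begin{proof}
Run an $\alpha$-sampler on $X$, and accept if it outputs a partition that passes. We never accept if $T_0$ does not split. If $T_0$ splits and is large enough, a true sample passes with probability at least $(1+\alpha)/2$, so we accept with probability at least $(1-\alpha)/4$. Inputs of bounded size are decided by brute force. Hence the problem in Corollary~\ref{cor:split} is in $\RP$.
\end{proof}

\begin{lem}[Separation]\label{lem:sep}
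In a connected coloring of a triangulation, no monochromatic cycle has a mixed face on each side.
\end{lem}
\begin{proof}
If the cycle is red, the two faces provide blue vertices strictly on opposite sides of it. No blue path can join them.
\end{proof}

\begin{defn}[Filling, anchored]
To \emph{fill} a face of a triangulation is to draw new vertices and edges inside it so that the result is again a triangulation. A coloring of a filled face is \emph{anchored} if each new vertex is joined to a corner by a monochromatic path within that face.
\end{defn}

\begin{lem}[Filling]\label{lem:fill}
Let $X$ be obtained from a triangulation $S$ by filling some faces.
\begin{enumerate}
\item[(i)] A connected coloring of $X$ restricts to a connected coloring of $S$.
\item[(ii)] An extension to $X$ of a nonconstant connected coloring of $S$ is connected if and only if it is anchored in every filled face.
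\end{enumerate}
\end{lem}
\begin{proof}
A path enters and leaves a filled face at corners, and any two corners are adjacent in $S$. So a monochromatic path between vertices of $S$ can be shortened to one in $S$, which gives (i). In (ii), if the extension is connected, then each new vertex has a monochromatic path to $S$, and this path first meets $S$ at a corner of the vertex's face. The converse is immediate.
\end{proof}

\subsection{Intractability on Maximal Plane Graphs with Bounded Degree}\label{sec:main}

\problem{Uniform 2-Partition Sampling}{A triangulation $X$.}{A uniformly random element of $P_2(X)$.}

Fix a triangulation $T_0$. We construct triangulations $T$, $S$ and $X$ from it, in this order.

\subsubsection{Truncating the vertices}\label{sec:trunc}

\begin{defn}[The graph $T$, forced edges, hosts]
Replace each vertex $v$ of $T_0$ by a small cycle $C_v$, with one vertex on each edge at $v$. Triangulate the inside of $C_v$ by a zigzag of diagonals, so that each vertex meets at most two of them.

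Each face $v_0v_1v_2$ of $T_0$, read clockwise, has become a hexagon $s_0t_0s_1t_1s_2t_2$, where $s_it_i$ is an edge of $C_{v_i}$ and $t_is_{i+1}$ is the old edge $v_iv_{i+1}$. Indices are modulo $3$. Draw a new triangle $z_0z_1z_2$ inside the hexagon, and join $z_i$ to $s_i$, $t_i$ and $s_{i+1}$, as in Figure~\ref{fig:gadgets}(a). The result is a triangulation $T$.

The edges $z_is_i$ and $z_it_i$ are \emph{forced}. The \emph{host} of $z_is_i$ is the face $z_is_iz_{i-1}$, and the host of $z_it_i$ is the face $z_it_is_{i+1}$. Distinct forced edges have distinct hosts.
\end{defn}

A vertex of $C_v$ lies on two hexagons, once as an $s_i$ and once as a $t_i$. It has two neighbors along $C_v$, at most two along diagonals, one along an old edge, and three among the $z$'s. Each $z_i$ has degree $5$. Thus $T$ has maximum degree at most $8$. Also, an $s_i$ lies on two hosts in its hexagon, a $t_i$ on one, and a $z_i$ on three. So every vertex of $T$ lies on exactly three hosts.

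\begin{figure}[t]
\centering
\begin{tabular}{c@{\qquad\qquad}c}
\begin{tikzpicture}
\foreach \i in {0,1,2}{
  \coordinate (s\i) at ({110-120*\i}:2.6);
  \coordinate (t\i) at ({70-120*\i}:2.6);
  \coordinate (z\i) at ({70-120*\i}:1);}
\foreach \i/\j in {0/1,1/2,2/0}{\fill[black!12] (z\i)--(t\i)--(s\j)--(z\j)--cycle;}
\foreach \i/\j in {0/1,1/2,2/0}{
  \draw (s\i)--(t\i)--(s\j)--(z\i)--(z\j);
  \draw[line width=2pt] (s\i)--(z\i)--(t\i);}
\foreach \i in {0,1,2}{
  \node[v] at (s\i) {$s_{\i}$};
  \node[v] at (t\i) {$t_{\i}$};
  \node[v] at (z\i) {$z_{\i}$};}
\end{tikzpicture}
&
\begin{tikzpicture}[scale=.7]
\node[v] (a) at (-4,0) {$a$}; \node[v] (b) at (4,0) {$b$};
\node[v] (c) at (0,7) {$c$}; \node[v] (p) at (0,.8) {$p$};
\node[v] (x1) at (-1,1.7) {$x_1$}; \node[v] (x2) at (1,1.7) {$x_2$};
\node[v] (x3) at (1.1,2.8) {$x_3$}; \node[v] (x4) at (.6,4.2) {$x_4$};
\node[v] (x5) at (-1,3.6) {$x_5$}; \node[v] (h) at (-.1,2.7) {$h$};
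\draw[line width=2pt] (a)--(b);
\foreach \x/\y in {a/c,b/c,a/p,b/p,p/x1,p/x2,a/x1,a/x5,b/x2,b/x3,b/x4,c/x4,c/x5,x1/x2,x2/x3,x3/x4,x4/x5,x5/x1,h/x1,h/x2,h/x3,h/x4,h/x5}{\draw (\x)--(\y);}
\end{tikzpicture}
\\ (a) & (b)
\end{tabular}
\caption{(a) A hexagon of $T$. Forced edges are bold and hosts are shaded. (b) The graph $W$.}
\label{fig:gadgets}
\end{figure}

\begin{lem}\label{lem:T}
$T_0$ splits if and only if $T$ has a connected coloring that cuts every forced edge.
\end{lem}
\begin{proof}
If $z_is_i$ and $z_it_i$ are both cut, then $s_i$ and $t_i$ have the same color. Every edge of $C_v$ is an $s_it_i$ in some hexagon. So the colorings of $T$ that cut all forced edges are exactly the \emph{lifts} of colorings $\chi$ of $T_0$, where the lift gives $C_v$ the color $\chi(v)$ and gives $z_i$ the color opposite to $\chi(v_i)$.

Suppose that $\chi$ is connected and every face is mixed. The cycles $C_v$ of each color then induce a connected subgraph, and we only have to attach each $z_i$ to one of them. If $\chi(v_i)\ne\chi(v_{i+1})$, then $z_i$ has the color of its neighbor $s_{i+1}$. Otherwise $z_i$ has the color of its neighbor $z_{i+1}$, and the first case applies to $z_{i+1}$ because the face is mixed. So the lift is connected.

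Conversely, suppose that the lift of $\chi$ is connected. Take a monochromatic path from $C_u$ to $C_v$, delete its $z$'s, and replace each remaining vertex by the vertex of $T_0$ it came from. Consecutive vertices are now equal or adjacent, since the $z$'s of a hexagon lead only to $C_{v_0},C_{v_1},C_{v_2}$. Hence $\chi$ is connected. If some face of $T_0$ were monochromatic, say red, then its triangle $z_0z_1z_2$ would be an entire blue component of $T$. This is impossible, because in any other hexagon $s_0$ or $z_0$ is blue.
\end{proof}

\subsubsection{Forcing an edge to be cut}\label{sec:tutte}

\begin{defn}[The graph $W$]
Start with a triangle $abc$ and a wheel with hub $h$ and rim $x_1x_2x_3x_4x_5$. Join $a$ to $x_5,x_1$, join $b$ to $x_2,x_3,x_4$, and join $c$ to $x_4,x_5$. Add a vertex $p$ adjacent to $a,b,x_1,x_2$. The result is a triangulation $W$ with outer face $abc$ and fifteen inner faces, shown in Figure~\ref{fig:gadgets}(b).
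\end{defn}

\begin{lem}\label{lem:W}
\begin{enumerate}
\item[(i)] A coloring of $W$ with no monochromatic cycle cuts $ab$.
\item[(ii)] A coloring of $a,b,c$ that cuts $ab$ extends to a coloring of $W$ in which each color induces a path.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Suppose that $a$ and $b$ are red. Then $p$ and $c$ are blue, so at least one of $x_1,x_2$ and at least one of $x_4,x_5$ is red. Every rim vertex is adjacent to $a$ or $b$, so any two red rim vertices are joined by a red path through $\{a,b\}$. They cannot also be joined by a red path in the wheel. Therefore $h$ is blue and no two consecutive rim vertices are red. As the rim is odd, two consecutive rim vertices are blue, and they form a blue triangle with $h$, a contradiction.

(ii) We may assume that $a$ is red and $b$ is blue. If $c$ is blue, use the induced paths $a\,x_1x_2x_3x_4$ in red and $p\,b\,c\,x_5\,h$ in blue. If $c$ is red, use $x_2x_1\,a\,c\,x_4$ in red and $p\,b\,x_3\,h\,x_5$ in blue.
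\end{proof}

\begin{defn}[Valid colorings, the graph $S$]
Given a triangulation with some \emph{marked} faces, call a coloring \emph{valid} if it is connected and every marked face is mixed. Obtain $S$ from $T$ by filling the host of each forced edge with a copy of $W$, with the forced edge as $ab$. Mark the fifteen inner faces of each copy.
\end{defn}

\begin{lem}\label{lem:S}
$T_0$ splits if and only if $S$ has a valid coloring.
\end{lem}
\begin{proof}
Take a valid coloring of $S$. A cycle in one copy of $W$ has a marked face of that copy on one side, and the marked faces of the other copies on the other side. By Lemma~\ref{lem:sep} it is not monochromatic. So every forced edge is cut, by Lemma~\ref{lem:W}(i). The restriction to $T$ is connected by Lemma~\ref{lem:fill}(i), and Lemma~\ref{lem:T} shows that $T_0$ splits.

Conversely, extend the coloring from Lemma~\ref{lem:T} into each host by Lemma~\ref{lem:W}(ii). The two induced paths pass through $a$ and $b$ and contain no triangle. So the extension is anchored, hence connected by Lemma~\ref{lem:fill}(ii), and all marked faces are mixed.
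\end{proof}

\subsubsection{Probability concentration}\label{sec:towers}

\begin{defn}[Bands and towers]
A \emph{band} between triangles $u_0u_1u_2$ and $u_0'u_1'u_2'$ consists of the six edges $u_iu_j'$ with $i\ne j$; together with the triangles it forms an octahedron. A \emph{tower of height $d$} fills a face $\Delta_0$ with nested triangles $\Delta_1,\dots,\Delta_d$ and a band between each $\Delta_j$ and $\Delta_{j+1}$, for $0\le j<d$.
\end{defn}

\begin{lem}\label{lem:tower}
There is a number $N=N(d)\ge 3^d$ such that a coloring of $\Delta_0$ has exactly $N$ anchored extensions to the tower if it is mixed, and exactly one otherwise.
\end{lem}
\begin{proof}
If $\Delta_0$ is monochromatic, an anchored extension must be constant. The six mixed colorings of $\Delta_0$ are equivalent under rotating the tower and swapping the colors, so they have the same number $N$ of anchored extensions.

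For the lower bound, suppose that $\Delta_j$ is mixed, and let each vertex of $\Delta_{j+1}$ copy the color of one of its two neighbors in $\Delta_j$. Two of the three vertices have a choice of color. Of the four outcomes, three make $\Delta_{j+1}$ mixed. Repeating this $d$ times gives $3^d$ anchored extensions.
\end{proof}

\begin{lem}[Concentration]\label{lem:count}
Take any triangulation $R$ with $n$ vertices and $M\ge3$ marked faces, and obtain $X$ by filling each marked face with a tower of height $d$.
\begin{enumerate}
\item[(i)] Each valid coloring of $R$ extends to exactly $N^M$ connected colorings of $X$.
\item[(ii)] At most $2^{n+1}N^{M-1}$ connected colorings of $X$ restrict to an invalid coloring of $R$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:fill} and~\ref{lem:tower}, a nonconstant connected coloring of $R$ with $j$ mixed marked faces has exactly $N^j$ connected extensions. This proves (i). By Lemma~\ref{lem:fill}(i), it also shows that at most $2^nN^{M-1}$ of the colorings in (ii) are nonconstant on $R$.

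If a connected coloring of $X$ is constant on $R$, then the other color is confined to the $3d$ new vertices of a single tower. There are at most $2M\cdot 8^d$ such colorings. This is at most $2^nN^{M-1}$, since $2M\le 4n\le 2^n$ and $8^d\le N^2$.
\end{proof}

\begin{thm}\label{thm:main}
\textsc{Uniform 2-Partition Sampling} is intractable on the class of maximal plane graphs with vertex degree at most $50$.
\end{thm}
\begin{proof}
Given $T_0$, build $S$ and let $n=|V(S)|$. Obtain $X$ by filling each marked face of $S$ with a tower of height $n$. This takes polynomial time. A coloring of $X$ passes the test if its restriction to $S$ is valid.

If $T_0$ does not split, nothing passes, by Lemma~\ref{lem:S}. If it does split, then by Lemmas~\ref{lem:S} and~\ref{lem:count} a uniform element of $P_2(X)$ fails with probability at most
\[
\frac{2^{n+1}N^{M-1}}{N^M}\le 2\left(\frac23\right)^n .
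\]
So Lemma~\ref{lem:reduction} applies.

It remains to bound the degrees. A tower gives each of its corners two new neighbors. Within a host, a corner gains at most four neighbors from $W$ and lies on at most five marked faces, so it gains at most $14$ neighbors in all. The vertices of $T$ therefore have degree at most $8+3\cdot14=50$ in $X$. The inner vertices of $W$ have degree at most $15$, and the new vertices of the towers have degree at most $6$.
\end{proof}

\subsection{Intractability of Sampling Balanced Partitions}\label{sec:balanced}

Fix $\epsilon\ge0$. A partition $(A,B)$ is \emph{$\epsilon$-balanced} if $|A|/|B|$ and $|B|/|A|$ both lie in $[1-\epsilon,1+\epsilon]$.

\problem{$\epsilon$-Balanced 2-Partition Sampling}{A triangulation $X$.}{A uniformly random $\epsilon$-balanced element of $P_2(X)$.}

To obtain balance we glue together two copies of the construction, and use opposite colors on them.

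\begin{thm}\label{thm:balanced}
For every $\epsilon\ge0$, \textsc{$\epsilon$-Balanced 2-Partition Sampling} is intractable on the class of maximal plane graphs with vertex degree at most $50$, and hence on $2$-connected plane graphs.
\end{thm}
\begin{proof}
Let $S$ have $n$ vertices and $M$ marked faces, and fix a marked face $f$. Draw a copy $S'$ of $S$ inside $f$, with the copy $f'$ of $f$ as its outer face. Add the band that joins each corner of $f$ to the copies of the other two corners. This gives a triangulation $S^+$ with $2n$ vertices, in which we keep the $2M-2$ marked faces other than $f$ and $f'$. Obtain $X^+$ by filling these with towers of height $2n$. The band adds two neighbors to each corner, just as a tower would, so $X^+$ has maximum degree at most $50$.

A coloring of $X^+$ passes the test if its restriction to $S^+$ is valid. In that case the restriction to $S$ is connected by Lemma~\ref{lem:fill}(i), and $f$ is mixed by Lemma~\ref{lem:sep}. So the restriction to $S$ is valid, and $T_0$ splits.

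Deleting the band between $f$ and $f'$ leaves two copies $Y,Y'$ of one triangulation, with $y=O(n^2)$ vertices each. Let $\psi,\psi'$ be connected colorings of $Y$ that agree on $f$, make $f$ mixed, and have the same number of red vertices. Color $Y$ by $\psi$, and color $Y'$ by the opposite of $\psi'$. Exactly half of $X^+$ is then red. This coloring is also connected: if $u$ is a red corner of $f$ and $v$ a blue one, the band has a red edge $uv'$ and a blue edge $vu'$. In particular, balanced partitions of $X^+$ always exist, since $\psi=\psi'$ may color just one corner of $f$ red.

Now suppose that $T_0$ splits, and fix a valid coloring of $S$. By Lemma~\ref{lem:count}(i) it has $N^{M-1}$ connected extensions to $Y$, and at least $N^{M-1}/y$ of them have the same number of red vertices. Ordered pairs of these give at least $N^{2M-2}/y^2$ exactly balanced partitions that pass. By Lemma~\ref{lem:count}(ii) for $S^+$, at most $2^{2n+1}N^{2M-3}$ partitions fail, balanced or not. The failure probability is therefore at most
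\[
\frac{2^{2n+1}y^2}{N}\le 2y^2\left(\frac49\right)^n=o(1),
\]
and Lemma~\ref{lem:reduction} applies.
\end{proof}

\subsection{Intractability of Sampling Connected $k$-Partitions}\label{sec:k}

Fix $k\ge2$ and $\lambda>0$.

\problem{$\lambda$-Weighted $k$-Partition Sampling}{A graph $X$.}{A partition $\pi$ of $V(X)$ into $k$ nonempty connected blocks, drawn with probability proportional to $\lambda^{|\cut(\pi)|}$.}

Given a triangulation $T_0$, choose an edge $uv$. Add $k-2$ new vertices, each joined to $u$ by two parallel edges and to $v$ by two parallel edges. The result is a $2$-connected planar multigraph $B$. Put $m=|E(B)|$ and $s=m-|V(B)|+k$.

\begin{lem}\label{lem:B}
A partition of $V(B)$ into at most $k$ connected blocks cuts at most $s$ edges, and it has exactly $k$ blocks if equality holds. Some such partition cuts $s$ edges if and only if $T_0$ splits.
\end{lem}
\begin{proof}
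Together, $j$ connected blocks contain at least $|V(B)|-j$ edges, with equality exactly when each induces a tree. So at most $s$ edges are cut, and equality means that there are $k$ blocks, all inducing trees. In that case each new vertex is a block by itself, since otherwise its block would contain two parallel edges. The other two blocks are induced trees covering $T_0$, so $T_0$ splits.

Conversely, in a connected coloring of $T_0$ with all faces mixed, both colors induce trees by Lemma~\ref{lem:sep}. Add the new vertices as singleton blocks.
\end{proof}

\begin{thm}\label{thm:k}
For all $k\ge2$ and $\lambda>0$, \textsc{$\lambda$-Weighted $k$-Partition Sampling} is intractable on the class of $2$-connected planar graphs.
\end{thm}
\begin{proof}
Fix an integer $r\ge2$ with $q:=r\lambda\ge2$, and let $d=2m$. Obtain $X$ by replacing each edge of $B$ with $d$ internally disjoint paths of length $r$, which we call \emph{strands}. Then $X$ is simple, planar and $2$-connected.

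A connected $k$-partition $\pi$ of $X$ induces a partition $\sigma$ of $V(B)$ into at most $k$ blocks. These are connected in $B$, because a path between vertices of $B$ traverses whole strands. Let $\pi$ pass the test if $|\cut(\sigma)|=s$. By Lemma~\ref{lem:B}, nothing passes unless $T_0$ splits.

Let $Z(\sigma)$ be the total weight of the partitions $\pi$ that induce $\sigma$. If $\sigma$ has $k$ blocks, we may cut any one edge on each strand whose ends are separated by $\sigma$. Hence $Z(\sigma)\ge q^{d|\cut(\sigma)|}$.

For an upper bound, note that $\pi$ is determined by its cut. A block of $\pi$ that misses $V(B)$ lies inside one strand; call such a strand \emph{exceptional}. There are at most $k$ of these. On any other strand, every vertex is joined to an end within its block. That strand therefore has exactly one cut edge if $\sigma$ separates its ends, and none otherwise. Choosing the exceptional strands and cutting them arbitrarily, we get
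\[
Z(\sigma)\le K\,q^{d|\cut(\sigma)|},\qquad\text{where } K=\bigl(1+dm(1+\lambda)^r\bigr)^k .
\]
There are at most $2^m$ connected partitions $\sigma$ of $B$. So if $T_0$ splits, a sample fails with probability at most
\[
\frac{2^mK\,q^{d(s-1)}}{q^{ds}}\le \frac{K}{2^{m}} .
\]
This tends to zero, since $K$ is polynomial in $m$. Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\section{Conclusions}

The degree bound in the sampling theorem does not require a bounded degree version of Hamiltonicity. The faces inside the cycles $C_v$ are never inflated, so they are free to be monochromatic, and this is what lets a single truncation remove all large degrees.

\subsection{Open questions}
\begin{itemize}
\item We did not optimize the constant $50$. What is the smallest degree bound for which Theorem~\ref{thm:main} holds?
\item For which $k$ and $\lambda$ does Theorem~\ref{thm:k} hold on maximal plane graphs of bounded degree?
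\item Our construction, like that of \cite{NDS}, relies on separating triangles. Is sampling still intractable on $4$-connected triangulations of bounded degree?
\end{itemize}

\end{document}
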